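# Casimir invariants and the selection of statistical equilibria for the 2D Euler equations on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Robert-Sommeria-Miller variational problem on the sphere is studied with the energy, the angular momentum and every Casimir invariant as constraints. Its global maxima are determined at low energy, for any ratio of angular momentum to energy, under explicit non-degeneracy conditions. The continuum of quadrupoles found in the energy-enstrophy theory reduces to a single flow, up to symmetry. For a skewed vorticity distribution this flow is exactly axisymmetric, and the specific heat is negative above a universal threshold. For a symmetric distribution it is selected by the fourth and sixth moments, through one or two continuous transitions which are located explicitly.

## 1 Introduction

Equilibrium statistical mechanics describes the large-scale order of 2D flows as the most probable outcome of vorticity mixing. The idea goes back to the point vortices of Onsager [1] and the truncated flows of Kraichnan [2]. The theory of Robert, Sommeria and Miller (RSM) [3,4], justified by large deviation arguments [5], takes all the standard invariants into account. It leads to a non-convex variational problem with infinitely many constraints, which is usually simplified by keeping only the enstrophy among the Casimir invariants.

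On the sphere, Herbert [6] observed that angular momentum freezes the energy of the first shell of spherical harmonics. He then solved the energy-enstrophy problem and found that the remaining energy condenses entirely in the second shell. All the flows of that shell with the right energy are equilibria, so that the typical one is a quadrupole, and the entropy is an affine function of the constraints.

The higher Casimir invariants have since been approached in two ways. The first is perturbative, following the strong mixing expansion of Chavanis and Sommeria [7]. Low-energy phase diagrams for a prescribed Casimir functional were obtained by Bouchet and Simonnet [8], and by Corvellec and Bouchet [9] through a Lyapunov-Schmidt reduction. Qi and Marston [10] imposed the cubic and quartic invariants at first order, on the torus and on the sphere. The second way is numerical. Ryono and Ishioka [11] computed RSM states on the sphere and saw quadrupoles give way to zonal flows as the rotation increases. They point out the difficulty of proving that these states are global maxima. Further computations, and an expansion of the RSM pressure to fourth order, are given by Chok and Petzinna [12]. Zonal equilibria of imbalanced point vortices are computed in [13].

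In this paper, we solve the untruncated problem in a full neighborhood of the origin of the energy-angular momentum plane. We prove global maximality and uniqueness up to symmetry, and we obtain the exact symmetry of the equilibria and the transition lines. For symmetric distributions without angular momentum, the selection only occurs at sixth order, beyond the expansions just mentioned. We borrow the reduction from [9] and the use of tensor invariants from the Landau-de Gennes theory of nematics [14]. An entropy inequality makes the reduction valid for all competing states.

Section 2 introduces the invariants and the geometry of the second shell. The variational problem is reduced to five dimensions in section 3.1 and solved in sections 3.2 to 3.4. Its thermodynamics is studied in section 3.5, and **the results are collected as a theorem in section 3.6**. Explicit computations are left to the appendices.

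## 2 The invariants of the Euler equations on the sphere

### 2.1 The vorticity distribution

Let $\zeta$ be the total vorticity on the unit sphere, including the Coriolis parameter. We write $\langle f\rangle$ for the area average and $\|f\|^2=\langle f^2\rangle$. Conservation of all the Casimir invariants amounts to conservation of the distribution $\nu$ of $\zeta$. This probability measure has mean zero. We assume that it has compact support, and we choose the unit of time so that its variance is 1.

We denote its moments by $M_k$ and its cumulants by $\kappa_k$. Thus $\kappa_3=M_3$ is the skewness and $\kappa_4=M_4-3\geq-2$. We call $\nu$ *symmetric* if it is invariant under $\sigma\mapsto-\sigma$. In that case $\kappa_6=M_6-15M_4+30$, and we set

$$
D=31\kappa_4^2-36\kappa_6-429\kappa_4-286=31M_4^2-75M_4+200-36M_6. \tag{1}
$$

The Cauchy-Schwarz inequality gives $M_6\geq M_4^2$, so $D\leq-5(M_4^2+15M_4-40)$. Hence $D<0$ whenever $M_4\geq7/3$, and in particular whenever $\kappa_4\geq0$.

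### 2.2 Notations and phase-space decomposition

Let $V_n$ be the shell of spherical harmonics of degree $n$, on which $-\Delta=\lambda_n=n(n+1)$. Let $\mathcal P_n$ be the orthogonal projection on $V_n$, and put $\Pi=\mathcal P_1+\mathcal P_2$ and $\mathcal P_>=\sum_{n\geq3}\mathcal P_n$. We write $G=(-\Delta)^{-1}$ and $\mathcal E[f]=\frac12\langle fGf\rangle$.

The angular momentum determines $\zeta_1=\mathcal P_1\zeta$, which is constant in the inertial frame. The energy $E_\infty=\mathcal E[\zeta-\zeta_1]$ is conserved separately [6]. We take the $z$ axis along the total angular momentum, so that

$$
\zeta_1=\ell e,\qquad e=\sqrt3\,z,\qquad \ell\geq0,\qquad E_1=\mathcal E[\zeta_1]=\ell^2/4 .
$$

Our small parameter is

$$
r=(4E_1+12E_\infty)^{1/2}.
$$

It is small when most of the enstrophy lies at small scales. We always assume $E_\infty>0$. Constants, including those in $O(\cdot)$, depend only on $\nu$.

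### 2.3 Shapes in the second shell

A field $q\in V_2$ can be written $q=s\hat q$, with $s=\|q\|$ and $\hat q=\sqrt5\sum_i\mu_ix_i^2$ in a suitable orthonormal frame. Here $\sum\mu_i=0$ and $\sum\mu_i^2=3/2$, so that $|\mu_i|\leq1$. Let $\pi_i$ be the squared cosine of the angle between the $i$-th principal axis and the $z$ axis, and define

$$
t=4\mu_1\mu_2\mu_3,\qquad u_1=\sum_i\pi_i\mu_i,\qquad u_2=\sum_i\pi_i\mu_i^2 .
$$

We have $t=4\mu_i^3-3\mu_i$ for each $i$. The number $t\in[-1,1]$ determines $\hat q$ up to rotation. Two shapes play a special role:

$$
Y_0=\tfrac{\sqrt5}{2}(3z^2-1),\qquad Y_2=\tfrac{\sqrt{15}}{2}(1-z^2)\cos2\phi .
$$

The first is axisymmetric and has $t=1$. The second has four vortices of equal strength and $t=0$.

The polynomial invariants of a vector and a traceless symmetric matrix under $O(3)$ are generated by five classical ones. For $p=\zeta_1+q$ we can take $\ell^2$ and (appendix A)

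$$
\begin{aligned}
X&=\langle q^2\rangle=s^2,& T&=\langle q^3\rangle=\tfrac{2\sqrt5}{7}s^3t,\\
U&=\langle\zeta_1^2q\rangle=\tfrac{2}{\sqrt5}\ell^2su_1,& W&=\langle\zeta_1^2q^2\rangle=\tfrac17\ell^2s^2(3+8u_2).
\end{aligned}\tag{2}
$$

Note that $\langle q^4\rangle=\frac{15}{7}X^2$ does not depend on the shape.

## 3 Statistical mechanics with all the Casimir invariants

### 3.1 The mean-field variational problem

A *state* is a density $\rho(x,\sigma)\geq0$ such that $\int\rho(x,\sigma)\,d\nu(\sigma)=1$ for almost every $x$, and $\langle\rho(\cdot,\sigma)\rangle=1$ for $\nu$-almost every $\sigma$. The second condition imposes all the Casimir invariants. The coarse-grained vorticity and the mixing entropy are

$$
\zeta_\rho=\int\sigma\rho\,d\nu,\qquad \mathscr S[\rho]=-\Big\langle\int\rho\ln\rho\,d\nu\Big\rangle .
$$

Jensen's inequality gives $\|\zeta_\rho\|\leq1$. Put $\mathscr E[\rho]=\mathcal E[\zeta_\rho-\mathcal P_1\zeta_\rho]$. The RSM problem is

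$$
S(E_1,E_\infty)=\max\{\mathscr S[\rho]\ :\ \mathcal P_1\zeta_\rho=\ell e,\ \mathscr E[\rho]=E_\infty\}. \tag{3}
$$

An *equilibrium* means a global maximum of (3).

The problem is invariant under the orthogonal transformations which fix $\zeta_1$. For symmetric $\nu$ it is also invariant under $\rho(x,\sigma)\mapsto\rho(-x,-\sigma)$. We call this map the *flip*. It changes the sign of the even shells and preserves the odd ones.

#### 3.1.1 Gibbs states and an entropy inequality

Let $\mathcal C$ be the space of continuous mean-zero functions on the sphere, with the supremum norm. For small $h\in\mathcal C$, we look for a state

$$
\rho_h(x,\sigma)=\frac{e^{\sigma h(x)+g(\sigma)}}{Z(h(x))},\qquad Z(\eta)=\int e^{\sigma\eta+g(\sigma)}d\nu(\sigma),
$$

with $g$ continuous on the support of $\nu$ and $\int g\,d\nu=0$.

The function $\langle\rho_h\rangle-1$ has zero $\nu$-mean. At $(h,g)=(0,0)$, its derivative in $g$ is the identity and its derivative in $h$ vanishes. The implicit function theorem therefore gives a unique small $g=O(\|h\|_\infty^2)$, analytic in $h$, for which $\rho_h$ is a state. Its vorticity $N(h)=Z'(h)/Z(h)$ satisfies $N'(0)=\mathrm{Id}$, so $N$ is a local analytic diffeomorphism of $\mathcal C$.

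For any state $\rho$, the normalization conditions give $\langle\int\rho\ln\rho_h\,d\nu\rangle=\langle h\zeta_\rho\rangle-\langle\ln Z(h)\rangle$. With $v=\zeta_\rho-N(h)$, it follows that

$$
\mathscr S[\rho_h]-\mathscr S[\rho]=\langle hv\rangle+\mathcal H,\qquad \mathcal H=\Big\langle\int\rho\ln\frac{\rho}{\rho_h}\,d\nu\Big\rangle . \tag{4}
$$

The relative entropy $\mathcal H$ is positive unless $\rho=\rho_h$. Applying (4) to two nearby Gibbs states shows that the coarse-grained entropy $\mathcal S[N(h)]=\mathscr S[\rho_h]$ has gradient $\nabla\mathcal S=-h$.

We claim that

$$
\mathcal H\geq10\,\mathcal E[v]\quad\text{if }\Pi v=0\text{ and both }\|h\|_\infty\text{ and }\mathcal E[v]\text{ are small.} \tag{5}
$$

Let $k=10Gv$. The embedding $H^{3/2}\subset L^\infty$ and interpolation give $\|k\|_\infty\leq C\|v\|^{1/2}\mathcal E[v]^{1/4}$, which is small because $\|v\|\leq2$. Hence $(\ln Z)''\leq6/5$ between $h(x)$ and $h(x)+k(x)$. At each point, the Gibbs variational inequality and Taylor's formula yield

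$$
\int\rho\ln\frac{\rho}{\rho_h}\,d\nu\ \geq\ k\zeta_\rho-\ln\frac{Z(h+k)}{Z(h)}\ \geq\ kv-\tfrac35k^2 .
$$

Since $\lambda_3=12$, we have $\|Gv\|^2\leq\frac1{12}\langle vGv\rangle$. Averaging gives $\mathcal H\geq5\langle vGv\rangle$, which is (5).

#### 3.1.2 Elimination of the small scales

For $b\in[0,9]$ and small $p=\zeta_1+q\in V_1\oplus V_2$, consider the equations

$$
\Pi N(h)=p,\qquad \mathcal P_>h=bG\mathcal P_>N(h). \tag{6}
$$

The operator $G$ is compact on $\mathcal C$, and $b<\lambda_3$. The linearization $h\mapsto(\Pi h,(1-bG)\mathcal P_>h)$ is therefore invertible, and (6) has a unique small solution, analytic in $(b,p)$.

We denote the corresponding state by $\rho_{b,p}$ and its vorticity by $p+w$, where $w=O(\|p\|^2)$. By uniqueness, $\rho_{b,p}$ has every symmetry of $p$. Define

$$
R(b,p)=\mathcal S[p+w]+b\,\mathcal E[q+w].
$$

The second equation in (6) says that this expression is stationary in $w$. Hence

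$$
\partial_bR=\mathscr E[\rho_{b,p}]=\tfrac1{12}X+\mathcal E[w],\qquad \nabla_qR=bGq-\mathcal P_2h. \tag{7}
$$

Now let $\rho$ be any state of small energy with $\Pi\zeta_\rho=p$. In (4) we have $\Pi v=0$ and $\langle hv\rangle=b\langle vGw\rangle$. Expanding the energy and using (5), we obtain

$$
R(b,p)-\mathscr S[\rho]-b\,\mathscr E[\rho]=\mathcal H-b\,\mathcal E[v]\ \geq\ \mathcal H/10 . \tag{8}
$$

No regularity of $\rho$, and no pointwise closeness to $\rho_{b,p}$, is needed here.

We next show that **$w$ has components in infinitely many shells whenever $p\neq0$**. Otherwise, by (6), both $h$ and $\zeta=N(h)$ are polynomials. Take a great circle, parametrized by $\theta$, on which $h$ is not constant. Then $h(\theta)$ and $\zeta(\theta)$ are real trigonometric polynomials, and $Z'(h(\theta))=\zeta(\theta)Z(h(\theta))$ extends to complex $\theta$.

A non-constant real trigonometric polynomial maps $\mathbb C$ onto $\mathbb C$. A zero of $Z$ would thus produce a pole of $\zeta$, so $Z$ has no zeros. As $Z$ is entire of exponential type, Hadamard's theorem makes $\ln Z$ affine. This contradicts $(\ln Z)''(0)>0$.

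Finally, (8) applied to $\rho=\rho_{b',p}$ gives $R(b,p)\geq R(b',p)+(b-b')\partial_bR(b',p)$. Equality requires the two states to coincide, and then $(b-b')w=0$ by (6). So $R$ is strictly convex in $b$ for $p\neq0$.

#### 3.1.3 The reduced variational problem

We restrict $q$ to a small fixed closed ball, and take $r$ much smaller than its radius. Since

$$
R=-\tfrac12\ell^2+\tfrac{b-6}{12}X+O(\|p\|^3),
$$

the function $R(0,\ell e+q)$ is strictly concave in $q$, with a single critical point $q_*=O(\ell^2)$. The corresponding state $\rho_*$ has $h\in V_1$, by (6) and (7). By (4), it is the unique maximum of $\mathscr S$ at fixed $\zeta_1$. We put $E_*=\mathscr E[\rho_*]=O(\ell^4)$.

*The case $E_\infty\leq E_*$.* Consider the convex set of states with $\mathcal P_1\zeta_\rho=\ell e$ and $\mathscr E\leq E_\infty$. It contains the Gibbs state with vorticity $\ell e$. The entropy is strictly concave, its superlevel sets are weakly compact in $L^1$, and the constraints are weakly continuous. There is thus a unique maximum.

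This maximum saturates the energy constraint, since otherwise a small step towards $\rho_*$ would increase the entropy. It is therefore the unique equilibrium, and it has all the symmetries of the problem.

*The case $E_\infty>E_*$.* Define

$$
J(q)=\min_{0\leq b\leq9}\big[R(b,\ell e+q)-bE_\infty\big].
$$

By (8), every competitor in (3) satisfies $\mathscr S[\rho]\leq J(\mathcal P_2\zeta_\rho)$. We have $J(q)\leq-\frac14\|q\|^2$ and $J(0)\geq-Cr^2$, so any maximum $q$ of $J$ is $O(r)$ and lies inside the ball. At such a maximum, two situations are impossible:

1. If $\partial_bR(9,p)<E_\infty$, then $J=R(9,\cdot)-9E_\infty$ near $q$. This function is strictly convex and has no local maximum.
2. If $\partial_bR(0,p)>E_\infty$, then $J=R(0,\cdot)$ near $q$. Hence $q=q_*$ and $E_*>E_\infty$, contrary to our assumption.

Some $b\in[0,9]$ therefore satisfies $\partial_bR=E_\infty$. In particular $p\neq0$, and this $b$ is the unique minimizer in the definition of $J$. The state $\rho_{b,p}$ obeys the constraints and has entropy $J(q)$.

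Together with (8), this shows that **the equilibria are exactly the states $\rho_{b,p}$ associated with the maxima of $J$**. A minimum of a smooth family over a compact set is differentiable where the minimizer is unique, with the derivative of the minimizing member (Danskin's theorem [15]). Thus

$$
\nabla_qR=0,\qquad\partial_bR=E_\infty . \tag{9}
$$

Equations (6) and (9) form the mean-field equation, with inverse temperature $\beta=-b$.

#### 3.1.4 Expansion in the invariants

A smooth function invariant under a linear action of a compact group is a smooth function of generators of the polynomial invariants (Schwarz [16]). Hence $R=\mathcal R(b,\ell^2,X,T,U,W)$ with $\mathcal R$ smooth. Appendix B gives

$$
R=-\tfrac12\ell^2+\tfrac{b-6}{12}X+\tfrac{\kappa_3}{6}(T+3U)+O(\|p\|^4). \tag{10}
$$

If $\nu$ is symmetric, then $R$ is even in $p$. We symmetrize $\mathcal R$ under $(T,U)\mapsto(-T,-U)$ and apply Schwarz's theorem again. This gives $R=\mathcal R(b,\ell^2,X,W,T^2,TU,U^2)$. In this case appendix B yields

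$$
R=-\tfrac12\ell^2+\tfrac{b-6}{12}X+\tfrac{\kappa_4}{24}\Big(\tfrac95\ell^4+6W+\tfrac{15}7X^2\Big)-\tfrac{\kappa_4+2}{8}(\ell^2+X)^2+O(\|p\|^6), \tag{11}
$$

$$
w=\tfrac{\kappa_4}{6}(1-bG)^{-1}\mathcal P_>p^3+O(\|p\|^5), \tag{12}
$$

$$
\frac{\partial\mathcal R}{\partial(T^2)}\Big|_{b=6,\ p=0}=K:=\frac{D}{3432}. \tag{13}
$$

### 3.2 Skewed distributions

Suppose $\kappa_3\neq0$ and $E_\infty>E_*$. Changing the signs of $\zeta$ and $z$ if necessary, we take $\kappa_3>0$.

#### 3.2.1 Axial symmetry

By (10), the derivatives $\mathcal R_T$ and $\mathcal R_U$ are bounded below by a positive constant near $p=0$, uniformly in $b$. The derivative $\mathcal R_W$ is bounded. Moreover $0\leq1-u_2\leq2(1-u_1)$, because $|\mu_i|\leq1$. The mean value theorem and (2) give, for small $s$ and some $c>0$,

$$
R(b,\ell e+sY_0)-R(b,\ell e+s\hat q)\ \geq\ cs^3(1-t)+c\ell^2s(1-u_1).
$$

The bound is uniform in $b$, so it also holds for $J$. Now $u_1=1$ forces $\hat q=Y_0$, and $t=1$ forces this up to rotation. Every equilibrium therefore has $q=sY_0$ with $s\geq0$, after a rotation if $\ell=0$. As $\rho_{b,p}$ has the symmetries of $p$, the whole state is axisymmetric.

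#### 3.2.2 Uniqueness

Along $q=sY_0$, the function $R$ is analytic in $(b,\ell^2,s)$. By (10),

$$
\partial_sR=\frac{b-6}{6}s+\kappa_3\Big(\frac{\ell^2}{\sqrt5}+\frac{\sqrt5}{7}s^2\Big)+O(\ell^4+s\|p\|^2). \tag{14}
$$

The remainder obeys the same bound after differentiation in $b$. At a zero of (14) with $b\geq0$ and $p\neq0$, we must have $b<6$ and $s\geq c\|p\|^2$. In the region $s\geq c\|p\|^2$,

$$
\partial_b\partial_sR=\tfrac s6\big(1+O(\|p\|^2)\big)>0 .
$$

At $b=6$, (14) is positive. At $b=0$, it decreases in $s$ and vanishes at $s_*=\kappa_3\ell^2/\sqrt5+O(\ell^4)$. Its zeros thus form a single curve $b=b(s)$, with $s\geq s_*$. Eliminating $b-6$ by (14), we find on this curve

$$
\partial_s^2R=\frac{\kappa_3}{7\sqrt5}\,\frac{5s^2-7\ell^2}{s}+O(\|p\|^2). \tag{15}
$$

This is bounded, so $b'(s)=-\partial_s^2R/\partial_b\partial_sR=O(1/s)$.

The quadratic term of $w$ is linear in $\mathcal P_>p^2$ (appendix B), and $\mathcal P_>e^2=0$. Hence $w$ and $\partial_bw$ are $O(s\|p\|+\ell^3)=O(s\|p\|)$ on the curve. By (7), $\partial_b^2R=O(s^2\|p\|^2)$, and the energy along the curve satisfies

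$$
\frac{d}{ds}\,\partial_bR=\partial_s\partial_bR+b'\,\partial_b^2R=\frac s6\big(1+O(\|p\|^2)\big)>0. \tag{16}
$$

So $E_\infty$ determines $s$ and $b$, and the equilibrium is unique, up to rotation if $\ell=0$. Equation (7) gives $s^2=12E_\infty(1+O(r^2))$.

### 3.3 Symmetric distributions

Suppose now that $\nu$ is symmetric. For $E_\infty\leq E_*$, the equilibrium is invariant under the flip, so that $q=0$. We assume $E_\infty>E_*$ from here on.

#### 3.3.1 The entropy of a shape

For a fixed shape $\hat q$, we substitute (2) in $\mathcal R$. The arguments $W$, $T^2$, $TU$ and $U^2$ are polynomials in $(\ell^2,X)$. We obtain a function $\tilde R(b,\ell^2,X,\hat q)$ which is smooth through $X=0$.

Consider the system

$$
\partial_X\tilde R=0,\qquad\partial_b\tilde R=E_\infty .
$$

At $\ell=E_\infty=0$, it has the solution $(b,X)=(6,0)$. The Jacobian there is invertible, since $\partial_b\partial_X\tilde R=1/12$ and $\partial_b^2\tilde R=0$. The system thus has a unique nearby solution, smooth in $(\ell^2,E_\infty,\hat q)$. The quartic terms in (11) do not depend on $b$, and so

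$$
b=6+O(r^2),\qquad X=12E_\infty+O(r^6),\qquad\partial_{E_\infty}X=12+O(r^4). \tag{17}
$$

The derivatives of $X$ with respect to the shape are $O(r^6)$.

Let $\Sigma(\hat q)=\tilde R-bE_\infty$ at this solution. If $X(\hat q)>0$, the solution defines a competitor in (3) with entropy $\Sigma(\hat q)$. Conversely, an equilibrium with $q\neq0$ solves the system by (9), and has $b=6+O(r^2)$ by (11). Its shape is therefore a local maximum of $\Sigma$ at which $X>0$.

By stationarity in $(b,X)$, we have $d\Sigma=X\Theta$, where

$$
\Theta=\alpha_1\ell^2\,du_2+\alpha_2X^2\,d(t^2)+\alpha_3\ell^2X\,d(tu_1)+\alpha_4\ell^4\,d(u_1^2). \tag{18}
$$

The coefficients are constant multiples of derivatives of $\mathcal R$, hence smooth in $(\ell^2,E_\infty,\hat q)$. Their derivatives with respect to the shape are $O(r^2)$. By (11) and (13),

$$
\alpha_1=\tfrac27\kappa_4+O(r^2),\qquad\alpha_2=\tfrac{20}{49}K+O(r^2).
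$$

For $\ell=0$, we have $q\neq0$, and $\Sigma$ is a function of $t^2$ with derivative $\alpha_2X^3$. The equilibria have $t=0$ if $D<0$, and $t=\pm1$ if $D>0$. In the rest of section 3.3 we assume $\ell>0$ and $\kappa_4D\neq0$.

#### 3.3.2 Orientation of the condensate

Order the eigenvalues as $\mu_1\geq\mu_2\geq\mu_3$. Then $\mu_1\geq\frac12$, $\mu_3\leq-\frac12$ and $|\mu_2|\leq\frac12$. By (18), the derivative of $\Sigma$ in $\pi_i$ is $\alpha_1\ell^2Xf_i$, where $f_i=\mu_i^2+\varepsilon\mu_i$ and $\varepsilon=O(r^2)$ does not depend on $i$.

At a local maximum, the weights $\pi_i$ are carried by the indices which maximize $\kappa_4f_i$. The relevant differences are

$$
\begin{aligned}
f_1-f_2&=(\mu_1-\mu_2)(\varepsilon-\mu_3),\\
f_3-f_2&=(\mu_2-\mu_3)(\mu_1-\varepsilon),\\
f_1-f_3&=(\mu_1-\mu_3)(\varepsilon-\mu_2).
\end{aligned}
$$

If $\kappa_4<0$, the $z$ axis is therefore a principal axis with eigenvalue $\mu_2$. If $\kappa_4>0$, there are three possibilities:

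1. The $z$ axis is a principal axis with eigenvalue $\mu_1$, and $\mu_2\leq\varepsilon$.
2. It is a principal axis with eigenvalue $\mu_3$, and $\mu_2\geq\varepsilon$.
3. We have $\mu_2=\varepsilon$, $\pi_2=0$ and $\pi_1\pi_3>0$.

The third possibility is a saddle point. To see this, use $m=\mu_2$ and $u=u_1$ as coordinates on the family $\pi_2=0$. Then $u_2=\frac34-m^2-mu$ and $t=4m^3-3m$. The $du$ component of (18) is

$$
\Theta_u=\ell^2(-\alpha_1m+\alpha_3Xt+2\alpha_4\ell^2u).
$$

When $\ell=0$, neither $X$ nor the $\alpha_j$ depend on $u$, so their derivatives in $u$ are $O(\ell^2)$. It follows that

$$
\partial_m\Theta_u=-\ell^2\big(\alpha_1+O(r^2)\big),\qquad\partial_u\Theta_u=O(\ell^4),\qquad\partial_m\Theta_m=O(r^2).
$$

At a critical point, the Hessian of $\Sigma$ has determinant $-X^2\ell^4(\alpha_1^2+O(r^2))<0$.

The $z$ axis is thus a principal axis in all cases. Let $y$ be the square of its eigenvalue. Up to a rotation about this axis and the flip,

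$$
\hat q=\sqrt y\,Y_0+\sqrt{1-y}\,Y_2 .
$$

For $\kappa_4<0$ we have $y\leq\frac14$. For $\kappa_4>0$, the identity $\mu_{1,3}=\frac12\big(-\mu_2\pm\sqrt{3-3\mu_2^2}\big)$ gives $y\geq\frac34-O(r^2)$.

#### 3.3.3 Selection of the shape

On this family, $u_2=u_1^2=y$, $tu_1=y(4y-3)$ and $t^2=y(4y-3)^2$. Equation (18) becomes

$$
\Sigma'(y)=X\big[a_1\ell^2+a_2X^2(4y-1)(4y-3)\big],
$$

with smooth coefficients

$$
a_1=\tfrac27\kappa_4+O(r^2),\qquad a_2=\tfrac{5}{14014}D+O(r^2),
$$

whose derivatives in $y$ are $O(r^2)$. Put $y_0=0$ if $\kappa_4<0$, and $y_0=1$ if $\kappa_4>0$. Only the range $\xi=|y-y_0|\leq\frac13$ has to be examined.

If $\kappa_4D>0$, both factors are negative by section 2.1. Then $\Sigma'<0$ for $y\leq\frac14$ wherever $X>0$, and the only candidate is $y=y_0$.

If $\kappa_4D<0$, then $d\Sigma/d\xi=XB$, where

$$
B(\xi,E_\infty)=|a_2|X^2(1-4\xi)(3-4\xi)-|a_1|\ell^2 .
$$

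At a zero of $B$ we have $\ell\leq C|X|$. By (17), this implies that $X$ is positive and comparable to $r^2$. At any such zero, therefore,

$$
\partial_\xi B=|a_2|X^2\big(32\xi-16+O(r^2)\big)<0,\qquad \partial_{E_\infty}B=|a_1|\ell^2\Big(\frac{24}{X}+O(1)\Big)>0. \tag{19}
$$

So $B$ has at most one zero in each variable separately. The function $B(0,\cdot)$ is negative at $E_\infty=0$, and positive when $E_\infty$ is a large multiple of $\ell$. It changes sign at a single energy $E_b$, given by

$$
E_b^2=\frac{1001}{135}\Big|\frac{\kappa_4}{D}\Big|\,E_1\,\big(1+O(\ell)\big). \tag{20}
$$

For $E_\infty\leq E_b$, we have $B<0$ on $(0,\frac13]$, and the only candidate is $\xi=0$. For $E_\infty>E_b$, we have $B(0,E_\infty)>0>B(\frac14,E_\infty)$. The only candidate is then the zero $\xi\in(0,\frac14)$, which satisfies

$$
(1-4\xi)(3-4\xi)=\frac{1001}{45}\Big|\frac{\kappa_4}{D}\Big|\frac{E_1}{E_\infty^2}\big(1+O(r^2)\big). \tag{21}
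$$

By (19), $\xi$ grows continuously from zero as $E_\infty$ crosses $E_b$.

#### 3.3.4 The condensation threshold

It remains to compare this candidate with $q=0$. By (17), $X(y_0)$ changes sign at a single energy $E_c$. Let $b_c=6+O(\ell^2)$ be the corresponding value of $b$, so that $E_c=\mathcal E[w(b_c,\ell e)]$. Since $\|\mathcal P_3e^3\|^2=108/175$, equation (12) gives

$$
E_c=\frac{\kappa_4^2\ell^6}{350}\big(1+O(\ell^2)\big)=\frac{32}{175}\kappa_4^2E_1^3\big(1+O(E_1)\big). \tag{22}
$$

We have $E_*<E_c$ by convexity in $b$, and $E_c<E_b$ when $E_b$ is defined.

If $E_\infty\leq E_c$, the only candidate shape has $X\leq0$. Hence $q=0$, and $b$ is unique by strict convexity.

If $E_\infty>E_c$, suppose that an equilibrium has $q=0$. Then $\partial_bR(b,\ell e)=E_\infty$ forces $b>b_c$. As $\partial_b\partial_X\tilde R>0$, we get $\partial_X\tilde R>0$ at $X=0$ for the shape $y_0$. By Danskin's theorem, $J$ increases along this ray, which is a contradiction. The equilibrium is thus the candidate of section 3.3.3, and (17) gives

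$$
\|q\|^2=12(E_\infty-E_c)\big(1+O(r^4)\big). \tag{23}
$$

### 3.4 Weakly skewed distributions

The axisymmetric and four-vortex states are joined continuously when the skewness is small. Take $\ell=0$ and a symmetric $\nu$ with $D<0$. Let $\nu_\tau=(1+\tau\chi)\nu$, where $\chi$ is continuous and odd, $\int\sigma\chi\,d\nu=0$ and $\int\sigma^3\chi\,d\nu=1$. Then $\nu_\tau$ has mean 0, variance 1 and skewness $\tau$. Constants may now depend on $\chi$.

The construction of section 3.1 is analytic in $\tau$, and uniform for small $\tau$. It gives $R=\mathcal R(b,\tau,X,T)$, which we can take even in the pair $(\tau,T)$. Hadamard's lemma, (10) and (13) yield

$$
\mathcal R_T=\tau B_1+TB_2,
$$

where $B_1$ and $B_2$ are smooth and equal $\frac16$ and $2K$ at $(6,0,0,0)$.

For fixed $t$, the equation $s^{-1}\partial_sR=0$ determines $b=6+O(s)$ smoothly. The constraint $s^2+12\mathcal E[w]=r^2$, with $\mathcal E[w]=O(s^4)$, then determines $s=r+O(r^3)$ smoothly. As in section 3.3.1, the equilibria maximize the resulting entropy $\Sigma(t)$, and $\Sigma'(t)=\frac{2\sqrt5}7s^3\mathcal R_T$.

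At a zero of $\mathcal R_T$, we have $\tau=O(r^3)$, and so

$$
\frac{d\mathcal R_T}{dt}=\tfrac{4\sqrt5}7Kr^3\big(1+O(r)\big)<0 .
$$

There is thus at most one zero, and the maximum of $\Sigma$ on $[-1,1]$ is unique. It is located at

$$
t=\max\{-1,\min\{1,t_0\}\},\qquad t_0=\frac{1001\,\tau}{\sqrt5\,|D|\,r^3}\big(1+O(r+|\tau|)\big). \tag{24}
$$

### 3.5 Thermodynamic properties

Along each smooth branch, (9) gives $\partial S/\partial E_\infty=-b$. The specific heat has the sign of $-\partial^2S/\partial E_\infty^2$.

For $\kappa_3\neq0$ and $E_\infty>E_*$, equations (15) and (16) give

$$
\frac{\partial^2S}{\partial E_\infty^2}=\frac{144}{7\sqrt5\,s^3}\Big[|\kappa_3|\,(15E_\infty-7E_1)+O(r^3)\Big]. \tag{25}
$$

The specific heat thus changes from positive to negative at $E_\infty/E_1=\frac7{15}+O(r)$. Above this threshold the entropy has no supporting line, so the microcanonical and canonical ensembles are inequivalent in the sense of [17].

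For symmetric $\nu$, equation (11) gives $\partial_{E_\infty}b=\frac{72}7(\kappa_4+7)+O(r^2)$ at fixed shape, and $\partial_yb=O(\ell^2+r^4)$. The shape varies only above $E_b$. There $\ell^2=O(r^4)$, and $dy/dE_\infty=O(r^{-2})$ by (19). Hence, for $E_\infty>E_c$ and $E_\infty\neq E_b$,

$$
\frac{\partial^2S}{\partial E_\infty^2}=-\frac{72}{7}(\kappa_4+7)+O(r^2)<0. \tag{26}
$$

### 3.6 Conclusion

We have proved the following.

**Theorem.** *Let $\nu$ have compact support, mean 0 and variance 1. There is $r_0>0$ such that, for $E_\infty>0$ and $r<r_0$, problem (3) has a global maximum. For $E_\infty\leq E_*$ it is unique and axisymmetric. For $E_\infty>E_*$, every equilibrium occupies infinitely many shells, with an energy $O(r^4)$ outside $V_1\oplus V_2$. Write $q$ for the $V_2$ component of an equilibrium.*

***(a) Skewed distributions.*** *If $\kappa_3\neq0$, the equilibrium is unique, up to rotation when $E_1=0$, and exactly axisymmetric. For $E_\infty>E_*$,*

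$$
q=\operatorname{sgn}(\kappa_3)\sqrt{12E_\infty}\,\big(1+O(r^2)\big)\,Y_0,
$$

*and the specific heat is negative when $E_\infty/E_1>\frac7{15}+O(r)$.*

***(b) Symmetric distributions, $E_1=0$.*** *If $D<0$, the equilibrium is unique up to rotation, and $q$ is a multiple of the four-vortex shape $Y_2$. If $D>0$, it is unique up to rotation and the flip, and axisymmetric.*

***(c) Symmetric distributions, $E_1>0$.*** *Assume $\kappa_4D\neq0$, and let $E_c$ and $E_b$ be the thresholds (22) and (20). For $E_\infty\leq E_c$, the equilibrium is unique, axisymmetric and odd in $z$, so that $q=0$. For $E_\infty>E_c$, it is unique up to rotation about the angular momentum and the flip, and*

$$
q=\|q\|\big(\sqrt y\,Y_0+\sqrt{1-y}\,Y_2\big).
$$

*The amplitude is given by (23). The shape is given below, with $\xi\in(0,\frac14)$ as in (21).*

| Distribution | $E_c<E_\infty\leq E_b$ | $E_\infty>E_b$ |
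|---|---|---|
| $\kappa_4>0$ (hence $D<0$) | $y=1$ | $y=1-\xi$ |
| $\kappa_4<0$, $D>0$ | $y=0$ | $y=\xi$ |
| $\kappa_4<0$, $D<0$ (no second transition) | $y=0$ | $y=0$ |

*The transitions are continuous, and the specific heat is positive on the branches above $E_c$.*

***(d) Weak skewness, $E_1=0$.*** *For the distributions $\nu_\tau$ of section 3.4, $r_0$ can be chosen independent of small $\tau$. The equilibrium is unique up to rotation, with shape (24).*

## 4 Discussion

The energy-enstrophy result of [6] is the leading order of this theorem. The other Casimir invariants then select a single shape, and they change the prediction qualitatively.

A skewed distribution has no quadrupole equilibrium at low energy. Neither has the two-level distribution $\frac12(\delta_1+\delta_{-1})$ at zero angular momentum, since $D=120$. On the other hand, every symmetric distribution with kurtosis $M_4\geq7/3$ selects four equal vortices at zero angular momentum. By (24), a four-vortex state survives a skewness up to order $E_\infty^{3/2}$. The marginal ensemble equivalence of [6] is also resolved, with opposite signs of the specific heat in (25) and (26).

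For $\kappa_4>0$, two like-signed vortices of the condensate lie on the axis of the angular momentum. The other two fade as the angular momentum grows, until the flow is axisymmetric. This resembles the sequence computed in [11]. That sequence also contains a wavenumber-one state, and its parameters are not covered by our hypotheses, so the comparison is only qualitative.

We have not classified the remaining degenerate cases, such as asymmetric distributions with $\kappa_3=0$. Nor does the theorem say that the Euler dynamics reaches these equilibria.

The restriction to low energy cannot simply be dropped. The equilibria found above for $\ell=0$ are even under $x\mapsto-x$, and this can fail at high energy. Take unnormalized vorticity levels $\pm1/\delta$, each on an area fraction $\delta$, and zero elsewhere. The kernel of $G$ can be taken as $2\ln(2/|x-x'|)\geq0$. In an even state, each hemisphere carries at most half of the circulation of each sign, so $2\mathcal E\leq\ln(1/\delta)+O(1)$.

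Now put positive caps with circulations $\frac34$ and $\frac14$ at two distinct, non-antipodal points. Obtain the negative caps by a quarter turn about the angular momentum of this pair. The resulting state has $\ell=0$ and $2\mathcal E=\frac54\ln(1/\delta)+O(1)$. For small $\delta$, no equilibrium at that energy is even.

## Appendix A Some averages of spherical harmonics

All the averages follow from

$$
\langle x_1^{2i}x_2^{2j}x_3^{2k}\rangle=\frac{(2i-1)!!\,(2j-1)!!\,(2k-1)!!}{(2i+2j+2k+1)!!}.
$$

For $Q=\sum\mu_ix_i^2$ with $\sum\mu_i=0$, this gives

$$
\langle Q^2\rangle=\tfrac2{15}\sum\mu_i^2,\qquad\langle Q^3\rangle=\tfrac8{105}\sum\mu_i^3,
$$

$$
\langle z^2Q\rangle=\tfrac2{15}u_1,\qquad\langle z^2Q^2\rangle=\tfrac1{105}\Big(2\sum\mu_i^2+8u_2\Big).
$$

Equation (2) follows, because $\sum\mu_i^3=\frac34t$.

The invariant $\langle q^4\rangle$ must be a multiple of $X^2$, and evaluation at $Y_2$ gives the factor $15/7$. Taking the gradient, we obtain $\mathcal P_2q^3=\frac{15}7Xq$.

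Each invariant of degree six is a combination of $X^3$ and $T^2$. The coefficient of $T^2$ is the difference of its values at $Y_0$ and $Y_2$, divided by $20/49$. For $Y_0=\sqrt5P_2(z)$, we use the Legendre expansion

$$
P_2^3=\tfrac2{35}+\tfrac37P_2+\tfrac{108}{385}P_4+\tfrac{18}{77}P_6,\qquad\langle P_n^2\rangle=\tfrac1{2n+1}.
$$

The projection $\mathcal P_4Y_2^3$ is proportional to $f=(1-z^2)(7z^2-1)\cos2\phi$, and

$$
\langle f^2\rangle=\tfrac{16}{45},\qquad\langle Y_2^3f\rangle=-\big(\tfrac{15}4\big)^{3/2}\tfrac{64}{1155}.
$$

The last row of the following table then comes from Parseval's identity.

| Invariant | $q=Y_0$ | $q=Y_2$ | Coefficient of $T^2$ |
|---|---|---|---|
| $\langle q^6\rangle$ | $6625/1001$ | $5625/1001$ | $350/143$ |
| $\Vert\mathcal P_4q^3\Vert^2$ | $6480/5929$ | $2700/5929$ | $189/121$ |
| $\Vert\mathcal P_6q^3\Vert^2$ | $40500/77077$ | $44100/77077$ | $-180/1573$ |

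## Appendix B Direct computation of the entropy

### B.1 The pressure

Let $\Phi(h)=\langle\ln Z(h)\rangle$. The Casimir constraints say that $\Phi$ is stationary with respect to mean-zero variations of $g$. Hence $\nabla\Phi=N$, and $\mathcal S[\zeta]$ is the critical value of $\Phi(h)-\langle h\zeta\rangle$.

Put $\Lambda(\eta)=\ln\int e^{\eta\sigma}d\nu$ and $n_j=\langle h^j\rangle$, so that $n_1=0$. Define polynomials $A_j$ by

$$
e^{\eta\sigma-\Lambda(\eta)}=\sum_jA_j(\sigma)\,\eta^j/j!\,.
$$

Expanding in $g$, with supremum norms in the remainder, we get

$$
\langle\ln Z(h)\rangle=\langle\Lambda(h)\rangle+\sum_{j\geq2}\frac{n_j}{j!}\int A_jg\,d\nu+\frac12\int g^2d\nu+O(\|h\|^2\|g\|^2+\|g\|^3). \tag{27}
$$

As $g=O(\|h\|^2)$, we have $\Phi=\frac12n_2+\frac{\kappa_3}6n_3+O(\|h\|^4)$. Therefore

$$
\mathcal S[\zeta]=-\tfrac12\langle\zeta^2\rangle+\tfrac{\kappa_3}6\langle\zeta^3\rangle+O(\|\zeta\|_\infty^4),\qquad w=\tfrac{\kappa_3}2(1-bG)^{-1}\mathcal P_>p^2+O(\|p\|^3).
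$$

By parity, $\langle p^3\rangle=T+3U$. This proves (10).

Now let $\nu$ be symmetric, so that $\Phi$ is even. We have $A_2=\sigma^2-1$ and $A_3=\sigma^3-3\sigma$, with

$$
\int A_2^2\,d\nu=\kappa_4+2,\qquad\int A_2A_3\,d\nu=0,\qquad\int A_3^2\,d\nu=\kappa_6+9\kappa_4+6 .
$$

The critical point of (27) is $g=-\frac12n_2A_2-\frac16n_3A_3+O(\|h\|^4)$. The remainder in (27) contributes only a multiple of $n_2^3$ at degree six. Thus $\Phi=\frac12n_2+\Phi_4+\Phi_6+O(\|h\|^8)$, where

$$
\Phi_4=\frac{\kappa_4}{24}n_4-\frac{\kappa_4+2}{8}n_2^2,\qquad
\Phi_6=\frac{\kappa_6}{720}n_6-\frac{\kappa_6+9\kappa_4+6}{72}n_3^2+c_1n_2n_4+c_2n_2^3 .
$$

The constants $c_1$ and $c_2$ will not be needed.

### B.2 The sixth-order coefficient

Taking the critical value in $h$, with gradients in the space of mean-zero functions, we find

$$
\mathcal S[\zeta]=-\tfrac12\langle\zeta^2\rangle+\Phi_4(\zeta)+\Phi_6(\zeta)-\tfrac12\|\nabla\Phi_4(\zeta)\|^2+O(\|\zeta\|_\infty^8).
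$$

Stationarity in $w$ gives (12), and $\langle p^4\rangle=\frac95\ell^4+6W+\frac{15}7X^2$ gives (11). At degree six, $w$ adds to $R$ the term

$$
\frac{\kappa_4^2}{72}\big\langle\mathcal P_>p^3\,(1-bG)^{-1}\mathcal P_>p^3\big\rangle .
$$

Take $p=q$. Then $\mathcal P_2\nabla\Phi_4$ is a multiple of $Xq$, and $\langle q^2\rangle\langle q^4\rangle$ is a multiple of $X^3$. Up to a multiple of $X^3$, the part of degree six of $R$ is therefore

$$
\frac{\kappa_6}{720}\langle q^6\rangle-\frac{\kappa_6+9\kappa_4+6}{72}T^2+\frac{\kappa_4^2}{72}\sum_{n=4,6}\frac{b}{\lambda_n-b}\|\mathcal P_nq^3\|^2 .
$$

At $b=6$, the table of appendix A gives

$$
\begin{aligned}
72K&=\frac{35}{143}\kappa_6-(\kappa_6+9\kappa_4+6)+\Big(\frac37\cdot\frac{189}{121}-\frac16\cdot\frac{180}{1573}\Big)\kappa_4^2\\
&=\frac{3}{143}\big(31\kappa_4^2-36\kappa_6-429\kappa_4-286\big),
\end{aligned}
$$

which is (13).
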